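\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\begin{document}

\title{The one-dimensional $XXZ$ model with power-law interactions:
the quantum transition for arbitrary range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The ground state of the $s=1/2$ chain
$H=J\sum_j(s^x_js^x_{j+1}+s^y_js^y_{j+1})
-(I/K_N)\sum_{j\ne k}s^z_js^z_k/r_{jk}^{\alpha}-h\sum_js^z_j$,
with $K_N=\sum_{k\neq j}r_{jk}^{-\alpha}$, is studied for every $\alpha\ge0$.
In the soluble case $\alpha=0$ the transition to saturation is known to be of
first order for $I>0$, and of second order with exponent $1$ for $I<0$. We
treat the general case by rigorous upper and lower bounds, whose main ingredient
is a sharp many-particle Hardy inequality on the lattice. The transition is of
second order below a coupling $I_t(\alpha)$ and of first order above it. We prove
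that $I_t=0$ for $\alpha<2$, that $I_t=\pi^2J/24$ exactly for $\alpha=2$, and
that $I_t>0$ for $\alpha>2$. For $I<I_t$ the exponent of the order parameter is
$1$ for $\alpha\le1$, $1/\alpha$ for $1<\alpha<2$ and $1/2$ for $\alpha\ge2$,
and the exact amplitude is obtained in each case. As $I\to I_t^+$, the jump of
the magnetization is of order $(I/J)^{1/(2-\alpha)}$ for $1<\alpha<2$, while for
$\alpha=2$ its logarithm behaves as $-2\pi(I/I_t-1)^{-1/2}$.
\end{abstract}

Chains of trapped ions, polar molecules and Rydberg atoms have couplings which
decay as a power $r^{-\alpha}$ of the distance, and it is natural to ask how a
quantum transition depends on $\alpha$. A convenient starting point is the $XX$
chain with a uniform ($\alpha=0$) coupling $I$ among the $z$ components, which
goes back to Suzuki (J. Phys. Soc. Jpn. \textbf{21}, 2140 (1966)).
Gon\c{c}alves, Vieira and Coutinho (arXiv:cond-mat/0008230) showed that any
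$I>0$ makes its saturation transition discontinuous, and that any $I<0$ changes
the exponent of the order parameter from $1/2$ to $1$. The solution was later
extended to finite temperatures and to the dynamics (L.~L.~Gon\c{c}alves,
L.~P.~S.~Coutinho and J.~P.~de~Lima, Physica A \textbf{345}, 71 (2005)).
These results rest on the exactness of mean-field theory, which has also been
studied for quantum spins with non-summable power laws (T.~Mori,
arXiv:1205.5128; J.~Rom\'an-Roche, V.~Herr\'aiz-L\'opez and D.~Zueco,
arXiv:2305.10482). Here we consider all $\alpha$. Our main concern is
$\alpha>1$, where mean-field theory fails and the fermions interact.

In that range there are predictions from the continuum theory of dilute gases
and of steps on crystal surfaces. The exponent $1/\alpha$ is that of a classical
crystal. The inverse-square gas is soluble (B.~Sutherland, Phys. Rev. A
\textbf{4}, 2019 (1971)), and its marginal role and its collapse under strong
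attraction have been analysed with the renormalization group (E.~B.~Kolomeisky
and J.~P.~Straley, Rev. Mod. Phys. \textbf{68}, 175 (1996); M.~L\"assig,
arXiv:cond-mat/9602115). First-order faceting has been reported for a lattice
model of steps (arXiv:cond-mat/0012253), and self-binding of dipolar lattice
gases has been studied numerically (R.~Bai, A.~Dasgupta and L.~Santos,
arXiv:2612.02049). Continuum arguments cannot tell whether clusters bind first on
the scale of the lattice. Moreover, binding need not produce a jump, since it
may lead to a gas of finite clusters (V.~B.~Shenoy, S.~Zhang and W.~F.~Saam,
arXiv:cond-mat/9901153). The closest rigorous work known to us (J.~Agerskov,
R.~Reuvers and J.~P.~Solovej, arXiv:2203.17183) gives two terms of the energy of
a dilute continuum gas, for repulsive potentials whose decay corresponds to
$\alpha>7$. We work on the lattice, in the thermodynamic limit, with both signs
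of $I$. The results are collected in Table 1.

On a ring with an even number $N$ of sites, we take
\begin{equation}
H=J\sum_{j=1}^N(s^x_js^x_{j+1}+s^y_js^y_{j+1})
-\frac{I}{K_N}\sum_{j\ne k}\frac{s^z_js^z_k}{r_{jk}^{\alpha}}
-h\sum_{j=1}^Ns^z_j ,
\end{equation}
where $J>0$, $r_{jk}$ is the distance along the ring and
$K_N=\sum_{k\ne j}r_{jk}^{-\alpha}$. For $\alpha=0$ this is the uniform model,
up to a term which is bounded as $N\to\infty$. We put $J=1$, and restore it in
the final formulas. The symbol $\simeq$ means that a ratio tends to one, and
$\asymp$ that it stays between two positive constants. The letter $C$ denotes
constants which do not depend on the size of the system or on the parameters
being sent to a limit.

Let us regard the down spins as particles, with $n_j=\frac12-s^z_j$ and
$M=\sum_jn_j$, and rotate every second spin by $\pi$ about the $z$ axis. After
subtracting the energy of the saturated state, we have
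\begin{equation}
H=T-IV-\mu M,\qquad V=\frac1{K_N}\sum_{j\ne k}\frac{n_jn_k}{r_{jk}^\alpha},
\qquad \mu=h_c-h,\qquad h_c=J-I,
\end{equation}
with the kinetic energy $T=M-\frac12\sum_j(s^+_js^-_{j+1}+s^-_js^+_{j+1})$.
Let $-p(\mu)$ be the ground-state energy per site as $N\to\infty$. The order
parameter is $\sigma=\frac12-m=p'(\mu)$, where $m$ is the magnetization per site
and either one-sided derivative may be used. Since $p$ is convex, an asymptotic
power law for $p$ may be differentiated. By the Jordan-Wigner transformation,
the minimum of $T$ at fixed $M$, on a ring or on an open chain, is
$Nt(M/N)+O(1)$, where
\begin{equation}
t(\rho)=\rho-\frac{\sin\pi\rho}{\pi}=\frac{\pi^2\rho^3}{6}+O(\rho^5).
\end{equation}

\medskip
The range $\alpha\le1$, where $K_N\to\infty$, yields to the usual van der Waals
argument (E.~Lieb, J. Math. Phys. \textbf{7}, 1016 (1966)), which we include for
completeness. The Fermi sea of density $\rho$ has
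$\langle n_jn_k\rangle=\rho^2-O(r_{jk}^{-2})$, so that
$\langle V\rangle=N\rho^2-o(N)$. This bounds the energy from above. For $I<0$,
note that the convex sequence $2,1,2^{-\alpha},3^{-\alpha},\dots$, indexed by
$0\le r\le N/2$, is a non-negative combination of a constant and of the
functions $(\ell-r)_+$, $\ell\le N/2$. These are overlaps of arcs, and thus
positive semidefinite kernels. Hence $V\ge M^2/N-2N/K_N$, which gives the
matching lower bound. For $I>0$, let $\bar n_j$ be the mean occupation of the
$\ell$ sites starting at $j$. The kernel of $V$ has unit sum and total variation
$O(1/K_N)$, so $V\le\sum_j\bar n_j^2+O(N\ell/K_N)$. Averaging the kinetic
energies of these blocks gives $T\ge\sum_jt(\bar n_j)-O(N/\ell)$, and we let
$N\to\infty$ and then $\ell\to\infty$. For both signs,
\begin{equation}
p(\mu)=\max_{0\le\rho\le1}\,[\mu\rho-t(\rho)+I\rho^2]\qquad(\alpha\le1),
\end{equation}
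as in the uniform model. For $I<0$ this gives $\sigma\simeq(h_c-h)/(2|I|)$. For
$I>0$, $\sigma$ jumps from $0$ to a value $\sigma_t>0$ at
$\mu=\min_\rho[t(\rho)/\rho-I\rho]<0$, and $\sigma_t\simeq3I/(\pi^2J)$ as
$I\to0^+$.

\medskip
From now on $\alpha>1$. Opening the ring and replacing $K_N$ by $2\zeta(\alpha)$
changes $H$ by an operator of norm $o(N)$, and the limit $p$ exists by the usual
division into blocks. In terms of the positions $1\le x_1<\dots<x_M\le N$, we are
left with $\mathcal H-\mu M$, where
\begin{equation}
\mathcal H=T-gU_\alpha,\qquad U_\alpha=\sum_{i<j}(x_j-x_i)^{-\alpha},\qquad
g=\frac{I}{J\zeta(\alpha)} .
\end{equation}
Wave functions may be taken real. Extending them by zero to $\mathbb Z^M$, whose
unit vectors are $e_i$, we have
\begin{equation}\label{form}
\langle\psi,T\psi\rangle=\frac12\sum_x\sum_{i=1}^M[\psi(x+e_i)-\psi(x)]^2 .
\end{equation}
The one-particle levels $1-\cos[\pi k/(N+1)]\ge2k^2/(N+1)^2$ show that
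\begin{equation}\label{pauli}
T\ge\frac{2M^3}{3(N+1)^2}.
\end{equation}
We denote the gaps by $d_i=x_{i+1}-x_i$. By convexity,
\begin{equation}\label{jensen}
(d_i+\dots+d_{i+k-1})^{-\alpha}\le
\frac{d_i^{-\alpha}+\dots+d_{i+k-1}^{-\alpha}}{k^{\alpha+1}},
\qquad\text{so that}\qquad U_\alpha\le\zeta(\alpha)\sum_id_i^{-\alpha}.
\end{equation}
Finally, we define the binding threshold
\begin{equation}\label{gt}
g_t=\max\{g:\ T\ge gU_\alpha\text{ for all }M,N\},\qquad I_t=J\zeta(\alpha)g_t .
\end{equation}
For $g\le g_t$ we have $p=0$ whenever $\mu\le0$, so the chain is saturated for
$h>h_c$.

Consider first $1<\alpha<2$ and $I<0$. Since $\sum_i(x_{i+k}-x_i)\le kN$,
convexity gives
\[
U_\alpha\ge\sum_{k\ge1}(M-k)_+^{1+\alpha}(kN)^{-\alpha}
=N\zeta(\alpha)(M/N)^{1+\alpha}-o(N),
\]
uniformly in $M\le N$. As $T\ge0$, it follows that
$p\le\max_\rho(\mu\rho-|I|\rho^{1+\alpha})$. Conversely, divide the chain into
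cells of $a$ sites, and put one particle in the lowest mode of the first
$\lceil\epsilon a\rceil$ sites of each cell. The energy per particle is at most
$\pi^2/(2\epsilon^2a^2)+|I|[(1-\epsilon)a]^{-\alpha}$. We take for $a$ the integer
nearest to the inverse of the maximizing density. As $\mu\to0^+$ the first term
is negligible, because $\alpha<2$. Letting then $\epsilon\to0$, the two bounds
agree, and
\begin{equation}\label{res1}
\sigma\simeq\left[\frac{h_c-h}{(1+\alpha)|I|}\right]^{1/\alpha}
\qquad(1<\alpha<2,\ I<0).
\end{equation}

\medskip
The remaining cases require an accurate lower bound on $T$. In the continuum
such bounds follow by completing a square with the field
$\sum_{j\neq i}(x_i-x_j)^{-1}$, as in Sutherland's solution and in the
many-particle Hardy inequality (M.~Hoffmann-Ostenhof, T.~Hoffmann-Ostenhof,
A.~Laptev and J.~Tidblom, J. London Math. Soc. \textbf{77}, 99 (2008)). We
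construct a lattice field whose three-body terms have the right sign. Let
$\phi_1\ge\phi_2\ge\dots\ge\phi_{N-1}$ be numbers which satisfy, for $a,b\ge1$
and $a+b<N$,
\begin{equation}\label{cond}
\phi_a+\phi_b\ge0,\qquad
\Delta(a,b)\equiv\phi_a\phi_b-\phi_{a+b}(\phi_a+\phi_b)\ge\gamma .
\end{equation}
Put $\phi_0=1$, $G(S)=S-S^2/2$, and
\[
S_i^+(x)=\sum_{j>i}\phi_{x_j-x_i-1}-\sum_{j<i}\phi_{x_i-x_j},\qquad
S_i^-(x)=\sum_{j<i}\phi_{x_i-x_j-1}-\sum_{j>i}\phi_{x_j-x_i}.
\]
If $x$ and $x+e_i$ are both allowed configurations, then
$S_i^-(x+e_i)=-S_i^+(x)$. To the corresponding term of Eq.~(\ref{form}) we apply
\[
(X-X')^2\ge S(X^2-X'^2)-\tfrac14S^2(X+X')^2\ge G(S)X^2+G(-S)X'^2 .
\]
If a move is blocked, we use instead $X^2\ge[G(S)+\frac12]X^2$, which holds for
every $S$. Each of the $P_2$ pairs of particles on adjacent sites blocks two
moves, and therefore
\begin{equation}\label{square}
T\ge\frac12\sum_i\,[G(S_i^+)+G(S_i^-)]+\frac12P_2 .
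\end{equation}

The right-hand side contains only two- and three-body terms. A pair at distance
$r$ contributes
\begin{equation}\label{w}
w(1)=1-\phi_1-\tfrac12\phi_1^2,\qquad
w(r)=\phi_{r-1}-\phi_r-\tfrac12(\phi_{r-1}^2+\phi_r^2)\quad(r\ge2).
\end{equation}
A triple with successive distances $a$ and $b$, and $c=a+b$, contributes $Y/2$,
where
\[
Y=\phi_a\phi_{b-1}+\phi_{a-1}\phi_b-\phi_{c-1}(\phi_{a-1}+\phi_{b-1})
-\phi_c(\phi_a+\phi_b).
\]
This expression is symmetric in $a$ and $b$, and can be rearranged as
\[
Y=\begin{cases}
\Delta(a,b-1)+\Delta(a-1,b)+(\phi_{c-1}-\phi_c)(\phi_a+\phi_b),& a,b\ge2,\\
\Delta(1,b-1)+\Delta(1,b),& a=1,\ b\ge2,\\
-2\phi_1\phi_2,& a=b=1.
\end{cases}
\]
Thus $Y\ge2\gamma$, except for the $P_3$ triples which occupy three consecutive
sites. We arrive at the basic inequality
\begin{equation}\label{basic}
T\ge\sum_{i<j}w(x_j-x_i)+\gamma\binom M3-(\gamma+\phi_1\phi_2)P_3 .
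\end{equation}

The choice $\phi_r=\lambda/r$, with $\lambda>0$, has $\gamma=0$ and gives the
weights
\begin{equation}\label{wl}
w_\lambda(1)=1-\lambda-\frac{\lambda^2}2,\qquad
w_\lambda(r)=\frac{\lambda(1-\lambda)}{r(r-1)}-\frac{\lambda^2}{2r^2(r-1)^2}
\quad(r\ge2).
\end{equation}
They satisfy
\begin{equation}\label{wlow}
w_\lambda(r)\ge\lambda(1-\lambda)r^{-2}\qquad(r\ge2,\ 0<\lambda\le2/3),
\end{equation}
since this amounts to $2(1-\lambda)(r-1)\ge\lambda$. At $\lambda=1/2$ we have
$w_\lambda(1)=3/8$ and $\phi_1\phi_2=1/8$. As $P_3\le P_2$, we obtain
\begin{equation}\label{hardy}
T\ge\sum_{i<j}w_{1/2}(x_j-x_i)-\tfrac18P_3\ge\tfrac14U_2 .
\end{equation}
In particular, $g_t\ge1/4$ for every $\alpha\ge2$.

The choice $\phi_r=\lambda\kappa\cot\kappa r$, with $\kappa=\pi/N$, also takes
the density into account. By the addition formula for the cotangent,
Eq.~(\ref{cond}) holds with $\gamma=\lambda^2\kappa^2$. For $r\ge2$ let
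\[
q_r=\frac{\kappa\sin\kappa}{\sin\kappa r\,\sin\kappa(r-1)}
=\frac1{r(r-1)}+O\big((N-r)^{-2}\big).
\]
Then $\phi_{r-1}-\phi_r=\lambda q_r$ and
$\phi_{r-1}\phi_r=\lambda^2(q_r\kappa\cot\kappa-\kappa^2)\le\lambda^2q_r$. Hence
$w(r)\ge\lambda(1-\lambda)q_r-\lambda^2q_r^2/2\ge w_\lambda(r)-C(N-r)^{-2}$.
There are at most $N-r$ pairs at distance $r$, and $\phi_1$, $\phi_2$ differ from
$\lambda$, $\lambda/2$ by $O(N^{-2})$. Therefore, uniformly in $M$,
\begin{equation}\label{suth}
T\ge\sum_{i<j}w_\lambda(x_j-x_i)-\frac{\lambda^2}2P_3
+\frac{\pi^2\lambda^2M^3}{6N^2}-C\ln N .
\end{equation}

\medskip
We can now treat the second-order transition for $\alpha\ge2$. Define
\begin{equation}\label{lam}
\lambda=\begin{cases}\frac12\big(1+\sqrt{1-4g}\,\big),&\alpha=2,\ g\le1/4,\\
1,&\alpha>2,\ g<g_t,\end{cases}
\end{equation}
and, for $\mu>0$,
\[
p_\lambda(\mu)=\max_{\rho\ge0}\Big(\mu\rho-\frac{\pi^2\lambda^2\rho^3}6\Big)
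=\frac{(2\mu)^{3/2}}{3\pi\lambda}.
\]
Our aim is to show that $p\simeq p_\lambda$ as $\mu\to0^+$, and we begin with the
upper bound on $p$. For $\alpha=2$ and $g=1/4$, Eq.~(\ref{suth}) and the second
inequality in Eq.~(\ref{hardy}) give $p\le p_{1/2}$ at once. In the other cases
$w_\lambda$ reproduces the interaction only at large distances,
\[
\eta_n\equiv\sup_{r>n}r^2|w_\lambda(r)-gr^{-\alpha}|\to0\qquad(n\to\infty),
\]
and the particles which are close together have to be separated from the rest.

In these cases $g<g_t$, so $\mathcal H\ge\epsilon T$ for some $\epsilon>0$. Let
$\Omega$ be a normalized ground state of $\mathcal H-\mu M$ with definite $M$.
Its energy is not positive, so $\epsilon\langle T\rangle\le\mu M$. Then
Eqs.~(\ref{pauli}) and (\ref{hardy}) give
\begin{equation}\label{apriori}
\langle U_2\rangle\le4\langle T\rangle\le CN\mu^{3/2}.
\end{equation}
Fix an integer $n\ge2$. The $n$ intervals $[R,R^3]$ with $R=n^{4^k}$,
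$0\le k<n$, are disjoint. Let $W$ be the part of $U_2$ due to the pairs whose
distance lies in $[R,R^3]$. We can choose $R$ so that
$\langle W\rangle\le\langle U_2\rangle/n$.

We now use the standard (IMS) localization. Let $\theta(d)$ be $0$ for $d\le2R$,
$\pi/2$ for $d\ge3R$, and linear in between. For each set $A$ of gaps put
$\chi_A=\prod_{i\in A}\cos\theta(d_i)\prod_{i\notin A}\sin\theta(d_i)$, so that
$\sum_A\chi_A^2=1$. From Eq.~(\ref{form}),
\begin{equation}\label{ims}
\sum_A\langle\chi_A\Omega,\mathcal H\chi_A\Omega\rangle
-\langle\Omega,\mathcal H\Omega\rangle
=\sum_{x,i}\Omega(x)\Omega(x+e_i)\Big[1-\prod_k\cos\delta\theta_k\Big]
\le C\langle W\rangle ,
\end{equation}
where $\delta\theta_k$ is the change of $\theta(d_k)$ in the move $x\to x+e_i$.
The inequality holds because a move changes at most two gaps,
$|\delta\theta_k|\le\pi/(2R)$, and $\delta\theta_k=0$ unless $2R\le d_k\le3R$
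both before and after the move.

Given $A$, call a particle \emph{close} if it borders a gap in $A$, and
\emph{isolated} otherwise. On the support of $\chi_A$ the gaps in $A$ are less
than $3R$, so there are at most $2|A|\le18R^2U_2$ close particles. Each isolated
particle is farther than $2R$ from all the others. We split $\mathcal H-\mu M$
into three parts.

(i) The kinetic and mutual energies of the close particles have a non-negative
sum, as is seen by fixing the other coordinates and using $g<g_t$. Their
chemical-potential term is at least $-18\mu R^2U_2$.

(ii) For the isolated particles we fix the coordinates of the close ones and use
Eq.~(\ref{suth}), in which now $P_3=0$. Their contribution, including the
chemical potential, is at least $-Np_\lambda(\mu)-\eta_nU_2-C\ln N$.

(iii) The interaction between the two groups is at most $|g|(W+36U_2/R)$ in
absolute value. Indeed, $r^{-\alpha}\le r^{-2}$, and the distances beyond $R^3$
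contribute at most $2R^{-3}$ for each close particle.

Summing over $A$, and using Eqs.~(\ref{apriori}) and (\ref{ims}), we find for
$N\to\infty$
\[
p(\mu)\le p_\lambda(\mu)+C\mu^{3/2}\big(n^{-1}+\eta_n+\mu\,n^{4^n}\big).
\]
Taking $\mu\to0^+$ and then $n\to\infty$ proves that
$\limsup p/p_\lambda\le1$.

For the opposite bound we use Sutherland's solution. It states that the function
$\Phi=\prod_{i<j}\sin^\lambda[\pi(y_j-y_i)/L]$, on the region
$y_1<\dots<y_M<y_1+L$, obeys
$[-\frac12\nabla^2+\lambda(\lambda-1)\tilde U]\Phi=E_S\Phi$, with
\[
\tilde U=\sum_{i<j}\frac{(\pi/L)^2}{\sin^2[\pi(y_j-y_i)/L]},\qquad
E_S=\frac{\pi^2\lambda^2M(M^2-1)}{6L^2}.
\]
The cotangent identity also gives
$\frac12|\nabla\ln\Phi|^2=\lambda^2\tilde U-E_S$. Let $\Psi$ be the normalized
function proportional to $\Phi\sin(\pi My_1/L)$ for $0<y_1<L/M$, and equal to
zero elsewhere. Since $\Phi$ depends only on the gaps, the integral over $y_1$
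factorizes. For $\lambda>1/2$ integration by parts produces no boundary terms,
and we get
\begin{equation}\label{trial}
\frac12\|\nabla\Psi\|^2+\lambda(\lambda-1)\langle\tilde U\rangle
=E_S+\frac{\pi^2M^2}{2L^2},\qquad
\langle\tilde U\rangle=\frac{2E_S}{\lambda(2\lambda-1)} .
\end{equation}

To bring this state to the lattice, fix an integer $R\ge1$, and let
$\psi(x)\ge0$ be the square root of the probability, in the distribution
$\Psi^2$, that $\lfloor y_i\rfloor+Ri=x_i$ for all $i$. Thus $\psi(x)$ is the
norm of $\Psi$ on a unit cube, and the triangle inequality gives
\begin{equation}\label{disc}
\sum_x[\psi(x+e_i)-\psi(x)]^2\le\|\Psi(\cdot+e_i)-\Psi\|^2\le\|\partial_i\Psi\|^2 .
\end{equation}
The state occupies at most $L+L/M+RM$ sites, and
$\max(R,y_j-y_i)\le x_j-x_i\le y_j-y_i+RM$ for $i<j$. We take
$M/L=\rho=\sqrt{2\mu}/(\pi\lambda)$.

Suppose that $\lambda\ge1$ and that $-gr^{-\alpha}\le\lambda(\lambda-1)r^{-2}$
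for $r\ge R$. Then $-gU_\alpha(x)\le\lambda(\lambda-1)\tilde U(y)$, and the limit
$M\to\infty$ of Eq.~(\ref{trial}) gives $p\ge p_\lambda/(1+R\rho)$. This settles
$\alpha=2$, $g\le0$, with $R=1$. It also settles $\alpha>2$, because there the
hypothesis holds for any $\lambda>1$ if $R$ is large, and we may let
$\lambda\to1$ after $\mu\to0^+$.

For $g\ge0$, copies of a finite state placed side by side attract each other.
Hence any state of $M$ particles on $\ell$ sites gives
\begin{equation}\label{box}
p(\mu)\ge(\mu M-\langle\mathcal H\rangle)/\ell .
\end{equation}
We use this for $\alpha=2$ and $0<g<1/4$, with $R=1$ and $M$ fixed. As
$\mu\to0^+$ we have $L\to\infty$, and scaling and monotone convergence show that
$\langle U_2(x)\rangle\simeq\langle U_2(y)\rangle$. To compare $U_2(y)$ with
$\tilde U$, extend the positions by $y_{i+M}=y_i+L$. The partial-fraction
expansion of $\sin^{-2}$ writes $\tilde U$ as a sum of distinct terms
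$(y_{i+k}-y_i)^{-2}$, with $1\le i\le M$ and $k\ge1$. For each $k$, at most
$\min(k,M)$ of them are absent from $U_2(y)$. The $M$ cyclic gaps are identically
distributed, so by Eq.~(\ref{jensen}) each term has mean at most
$\langle\tilde U\rangle/(Mk^2)$. Thus
$\langle\tilde U-U_2(y)\rangle\le\langle\tilde U\rangle(2+\ln M)/M$. With
Eq.~(\ref{trial}), and $g=\lambda(1-\lambda)$, this yields
$\langle\mathcal H\rangle\le E_S[1+C(\ln M)/M+o(1)]$. We insert this in
Eq.~(\ref{box}), and let $\mu\to0^+$ and then $M\to\infty$, to obtain
$\liminf p/p_\lambda\ge1$. The endpoint $g=1/4$ follows because $p$ is
non-decreasing in $g$.

The two bounds coincide, and we conclude that
\begin{equation}\label{res2}
\sigma\simeq\frac1{\pi\lambda}\left[\frac{2(h_c-h)}J\right]^{1/2},\qquad
\lambda=\begin{cases}
\frac12+\frac12\sqrt{1-24I/(\pi^2J)},&\alpha=2,\ I\le\pi^2J/24,\\
1,&\alpha>2,\ I<I_t .
\end{cases}
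\end{equation}

\medskip
We turn to $g>g_t$. Let $E_M$ be the bottom of the spectrum of $\mathcal H$ for
$M$ particles on the infinite chain. This sequence is subadditive, so
\[
\mu_t\equiv\lim_ME_M/M=\inf_ME_M/M<0 .
\]
We have $p=0$ for $\mu\le\mu_t$ and, by Eq.~(\ref{box}), $p>0$ for $\mu>\mu_t$.
The transition therefore occurs at $h_t=h_c+J|\mu_t|$. We must show that the
jump $\sigma_t=p'(\mu_t^+)$ is positive.

It is convenient to use normalized functions $\varphi(d_1,\dots,d_{M-1})$ of the
gaps. A step of particle $k$ is the shift $\tau_k$, which raises $d_{k-1}$ and
lowers $d_k$ by one (only one gap changes if $k=1$ or $M$). The energy is
\begin{equation}\label{rel}
\langle\mathcal H\rangle_\varphi=\sum_{k=1}^M(1-c_k)-g\langle U_\alpha\rangle,
\qquad c_k=\sum_d\varphi(d)\varphi(\tau_kd).
\end{equation}
Its infimum is again $E_M$. In one direction, we multiply $\varphi$ by a slowly
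varying function of $x_1$. In the other, we sum $\psi^2$ over $x_1$ at fixed gaps
and take the square root, which does not decrease the overlaps $c_k$, by the
Schwarz inequality.

The jump will follow from an energy cost for long gaps. Suppose that there are
$R\ge1$ and $B>0$ such that, for infinitely many $M$ and for every $i$,
\begin{equation}\label{cost}
\langle\mathcal H\rangle_\varphi\ge E_M+B
\quad\text{whenever $\varphi$ is supported in $d_i\ge R$.}
\end{equation}
For such an $M$, restrict all gaps by a cutoff so large that the lowest
normalized eigenvector $\Omega$ has energy $E\le E_M+B/2$. As in Agmon's
estimates for bound states, we use the identity
\begin{equation}\label{agmon}
\langle F\Omega,(\mathcal H-E)F\Omega\rangle
=\frac12\sum_{k,d}[F(\tau_kd)-F(d)]^2\,\Omega(d)\Omega(\tau_kd).
\end{equation}
The function $F=(d_i-R)_+$ is changed by only two of the shifts, so the
right-hand side is at most one. The left-hand side is at least
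$B\langle F^2\rangle/2$. Hence $\langle d_i\rangle\le\bar d\equiv R+\sqrt{2/B}$
for every $i$.

Next take $F=(2M\bar d-\sum_id_i)_+$. It is changed only by $\tau_1$ and
$\tau_M$, and $\|F\Omega\|\ge\langle F\rangle\ge M\bar d\ge1$. By
Eq.~(\ref{agmon}), the normalized state $F\Omega/\|F\Omega\|$ has energy at most
$E+1$. Fixing $x_1=1$ replaces $c_1$ by zero, which costs at most one more unit,
and gives a state on at most $2M\bar d+1$ sites. As $M\to\infty$,
Eq.~(\ref{box}) yields $p(\mu)\ge(\mu-\mu_t)/(2\bar d)$. Thus Eq.~(\ref{cost})
implies
\begin{equation}\label{jump}
\sigma_t\ge\frac1{2(R+\sqrt{2/B})} .
\end{equation}

For $\alpha>2$ we verify Eq.~(\ref{cost}) by joining two clusters so that they
share a particle. The product of gap functions of $i$ and of $M-i$ particles is a
gap function of $M-1$ particles. If the shared particle had overlaps $c$ and $c'$
in the two factors, its kinetic energy is now $1-cc'\le(1-c)+(1-c')$. The new
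interactions are attractive, so $E_{M-1}\le E_i+E_{M-i}$. Also, at most $r$ pairs
at distance $r$ straddle a given gap. A state supported in $d_i\ge R$ therefore
has
\[
\langle\mathcal H\rangle_\varphi\ge E_i+E_{M-i}-g\sum_{r\ge R}r^{1-\alpha}
\ge E_{M-1}-g\sum_{r\ge R}r^{1-\alpha}.
\]
Since $E_M/M\to\mu_t$, we have $E_{M-1}-E_M\ge|\mu_t|/2$ for infinitely many $M$.
So Eq.~(\ref{cost}) holds with $B=|\mu_t|/4$ and $R$ large, and the transition is
of first order for all $I>I_t$.

For $\alpha\le2$ the last sum diverges, and we shorten the long gap instead.
Suppose that a normalized two-particle gap function $u\ge0$, supported in
$1\le d\le R$, has energy at most $-2B$, and that $gR^{-\alpha}\le B$. Given
$\varphi$ supported in $d_i\ge R$, put
$\varphi'=u(d_i)(\sum_{d_i}\varphi^2)^{1/2}$. By the Schwarz inequality, the
overlaps $\bar c_k$ of the second factor, in which $d_i$ is ignored, are at least
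$c_k$. The overlaps of $\varphi'$ are $\bar c_k$, multiplied by
$c_u=\sum_du(d)u(d+1)$ when $k=i$ or $i+1$. So the kinetic energy increases by at
most $2(1-c_u)$, which is the kinetic energy of $u$. The other gaps keep their
joint distribution, and no distance increases. The pair $(i,i+1)$ gives up an
attraction of at most $B$ and acquires that of $u$. Altogether,
\[
E_M\le\langle\mathcal H\rangle_{\varphi'}\le\langle\mathcal H\rangle_\varphi+B-2B,
\]
which is Eq.~(\ref{cost}). In addition, $\mu_t\le E_2/2\le-B$.

We obtain $u$ from a normalized function $f$ supported in $[1,R]$, by putting
$u(d)^2=\int_d^{d+1}f^2dy$. As in Eq.~(\ref{disc}), its energy is at most
$\int(f'^2-gy^{-\alpha}f^2)\,dy$. For $1<\alpha<2$ and any $g>0$, let $\ell\ge1$
be the least number with $\pi^2\ell^{-2}\le\frac12g(2\ell)^{-\alpha}$, and let
$f$ be the lowest sine mode of $[\ell,2\ell]$. The conditions are met with
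\begin{equation}\label{b1}
B=\tfrac14g(2\ell)^{-\alpha},\qquad R=8\ell .
\end{equation}
For $\alpha=2$ and $g=\frac14+\nu^2$, take $0<\omega<\nu$ and
$f\propto\sqrt y\,\sin(\omega\ln y)$ on $[1,e^{\pi/\omega}]$. Since
$-f''=(\frac14+\omega^2)f/y^2$, the conditions are met with
\begin{equation}\label{b2}
B=\tfrac12(\nu^2-\omega^2)e^{-2\pi/\omega},\qquad R=\sqrt{g/B}.
\end{equation}
Combining these results with Eq.~(\ref{hardy}), we have proved that
\begin{equation}\label{res3}
I_t=0\quad(1<\alpha<2),\qquad I_t=\frac{\pi^2J}{24}\quad(\alpha=2),
\end{equation}
and that the transition is of first order for every $I>I_t$. In particular, the
constant $1/4$ in Eq.~(\ref{hardy}) is sharp.

\medskip
To find how the jump closes as $I\to I_t^+$, we also need upper bounds. If
$\mathcal H\ge\epsilon T-B'M$, every ground state at $\mu\le0$ has
$\epsilon\langle T\rangle\le B'M$. By Eq.~(\ref{pauli}),
\begin{equation}\label{up}
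|\mu_t|\le B',\qquad \sigma_t\le\sqrt{3B'/(2\epsilon)} .
\end{equation}
For $1<\alpha<2$ and $\delta>0$, Young's inequality gives
$\zeta(\alpha)d^{-\alpha}\le\frac14\delta d^{-2}+C\delta^{-\alpha/(2-\alpha)}$.
With Eqs.~(\ref{jensen}) and (\ref{hardy}), this becomes
\begin{equation}\label{young}
U_\alpha\le\delta T+C\delta^{-\alpha/(2-\alpha)}M .
\end{equation}
The choice $\delta=1/(2g)$ gives $\epsilon=1/2$ and $B'=Cg^{2/(2-\alpha)}$. In
Eq.~(\ref{b1}) we have $B\asymp R^{-2}\asymp g^{2/(2-\alpha)}$ for small $g$, so
the upper and lower bounds are of the same order:
\begin{equation}\label{res4}
\sigma_t\asymp\Big(\frac IJ\Big)^{1/(2-\alpha)},\qquad
\frac{h_t-h_c}J\asymp\Big(\frac IJ\Big)^{2/(2-\alpha)}
\qquad(1<\alpha<2,\ I\to0^+).
\end{equation}

For $\alpha=2$, Eq.~(\ref{b2}) displays the familiar essential singularity of the
two-body inverse-square problem (see, for instance, D.~B.~Kaplan, J.-W.~Lee,
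D.~T.~Son and M.~A.~Stephanov, Phys. Rev. D \textbf{80}, 125005 (2009)). To show
that the many-body problem has the same exponent, we return to
Eq.~(\ref{basic}) and let $\lambda$ vary with the distance. Put
$\phi_r=\lambda_r/r$, with $\lambda_r>0$ non-increasing. Then
$1/\phi_{a+b}\ge1/\phi_a+1/\phi_b$, so Eq.~(\ref{cond}) holds with $\gamma=0$.
Fix $Z>0$ and, for small $\omega$, define
\[
\lambda_r=\tfrac12+\omega z_r,\qquad z_1=Z,\qquad
z_r=z_{r-1}-\frac{\omega(1+z_{r-1}^2)}r ,
\]
up to the first index $R$ with $z_R\le-Z$. Beyond $R$ we keep $z_r$ constant.
Each step lowers $\arctan z_r$ by $\omega/r+O(\omega^2/r^2)$, and so
$\omega\ln R\to2\arctan Z$ as $\omega\to0$.

For $r\ge2$, Eqs.~(\ref{w}) and (\ref{wlow}) give
\[
w(r)\ge\frac{\lambda_{r-1}(1-\lambda_{r-1})}{r^2}+\frac{\lambda_{r-1}-\lambda_r}r .
\]
The right-hand side equals $(\frac14+\omega^2)r^{-2}$ for $r\le R$, and is
positive for $r>R$. As $\omega\to0$, we have $w(1)\to3/8$, $w(2)\to3/32$ and
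\[
\phi_1\phi_2\to\tfrac18<\big(\tfrac38-\tfrac14\big)+\big(\tfrac3{32}-\tfrac1{16}\big).
\]
Each triple counted in $P_3$ is therefore compensated by the surplus of its left
pair and of its outer pair, and no pair is used twice. For small $\omega$ we
obtain
\begin{equation}
T\ge\big(\tfrac14+\omega^2\big)\sum_{i<j,\ x_j-x_i\le R}(x_j-x_i)^{-2}.
\end{equation}

Now fix a ratio $\omega/\nu>1$, and put
$2\epsilon=(\omega^2-\nu^2)/(\frac14+\omega^2)\asymp\nu^2$. Since
$r^{-2}\le R^{-1/2}r^{-3/2}$ for $r>R$, Eq.~(\ref{young}) with exponent $3/2$ and
$\delta=\epsilon R^{1/2}/g$ gives
\[
\mathcal H\ge2\epsilon T-gR^{-1/2}U_{3/2}\ge\epsilon T-C\epsilon^{-3}R^{-2}M .
\]
By Eq.~(\ref{up}), $\sigma_t\le C\nu^{-4}R^{-1}$ and
$|\mu_t|\le C\nu^{-6}R^{-2}$. We take logarithms and let $\nu\to0$, and then
$Z\to\infty$ and $\omega/\nu\to1$. The lower bounds which follow from
Eq.~(\ref{b2}), with $\omega/\nu\to1^-$, give the same limits, namely
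$\nu\ln\sigma_t\to-\pi$ and $\nu\ln|\mu_t|\to-2\pi$. As $4\nu^2=I/I_t-1$,
\begin{equation}\label{res5}
\ln\sigma_t\simeq-\frac{2\pi}{\sqrt{I/I_t-1}},\qquad
\ln\frac{h_t-h_c}J\simeq-\frac{4\pi}{\sqrt{I/I_t-1}}
\qquad(\alpha=2,\ I\to I_t^+).
\end{equation}

\medskip
It remains to locate $I_t$ for $\alpha>2$. Let $g_2$ be the two-particle
threshold, that is, the infimum of
$\sum_{r\ge0}(u_{r+1}-u_r)^2/\sum_{r\ge1}r^{-\alpha}u_r^2$ over finitely
supported $u\neq0$ with $u_0=0$. Clearly $g_t\le g_2$. Let $f$ solve
$2f_r-f_{r-1}-f_{r+1}=g_2r^{-\alpha}f_r$, with $f_0=0$ and $f_1=1$. By Sturm's
oscillation theorem $f_r>0$ for $r\ge1$. Hence $f$ is concave and, being
positive, non-decreasing. Put $\Psi=\prod_if_{d_i}$. A move multiplies $\Psi$ by
$(1+a)(1-b)\le1+a-b$, where $a,b\ge0$ are the relative changes of the two factors
affected. Adding all the moves gives $T\Psi\ge g_2\sum_id_i^{-\alpha}\Psi$ at
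every allowed configuration. We now insert $(X-X')^2\ge(1-q)X^2+(1-1/q)X'^2$,
with $q=\Psi(x+e_i)/\Psi(x)$, in Eq.~(\ref{form}), and find the operator
inequality $T\ge g_2\sum_id_i^{-\alpha}$. By Eq.~(\ref{jensen}),
$g_t\ge g_2/\zeta(\alpha)$.

Furthermore, $u_r^2\le r\sum_k(u_{k+1}-u_k)^2$ shows that
$g_2\ge1/\zeta(\alpha-1)$, while trial sequences approaching $u_r=1$ show that
$g_2\le1/\zeta(\alpha)$. In addition to $I_t\ge J\zeta(\alpha)/4$, which follows
from Eq.~(\ref{hardy}), we thus have
\begin{equation}\label{res6}
\frac1{\zeta(\alpha-1)}\le g_2\le\frac{I_t}J\le\zeta(\alpha)g_2\le1
\qquad(\alpha>2).
\end{equation}
The two-body problem therefore fixes $I_t$ within a factor $\zeta(\alpha)$, which
is less than $1.02$ for the van der Waals exponent $\alpha=6$. As
$\alpha\to\infty$ we recover $I_t=J$, the isotropic ferromagnetic point of the
nearest-neighbour chain.

\medskip
The zero-temperature phase diagram which results from Eqs.~(\ref{res1}),
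(\ref{res2}), (\ref{res3}), (\ref{res4}), (\ref{res5}) and (\ref{res6}) is
summarized in Table 1. The two effects found in the uniform model have different
ranges of validity. The mean-field exponent survives only up to $\alpha=1$,
whereas an arbitrarily weak ferromagnetic coupling produces a jump if and only if
$\alpha<2$. For $\alpha=2$ the first- and second-order lines meet at the
tricritical point $(h/J,I/J)=(1-\pi^2/24,\ \pi^2/24)$. There the transition is
still continuous, and its amplitude is exactly twice that of the $XX$ chain. Two
questions about $\alpha>2$ are not settled here: whether $g_t$ equals the
two-particle threshold $g_2$, and what the order of the transition is at the
single point $I=I_t$.

\bigskip
\noindent\textbf{Table 1.} The saturation transition at zero temperature, with
$h_c=J-I$. The parameter $\lambda$ is given in Eq.~(\ref{res2}). For $\alpha=2$
the second-order law also holds at $I=I_t$, and for $\alpha<2$ the point
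$I=I_t=0$ is the $XX$ chain.

\begin{center}
\renewcommand{\arraystretch}{2.3}
\begin{tabular}{cccc}
\hline
Range & $I_t$ & $I<I_t$: $\sigma$ as $h\to h_c^-$ & $I>I_t$: jump as $I\to I_t^+$\\
\hline
$0\le\alpha\le1$ & $0$ & $\dfrac{h_c-h}{2|I|}$ &
$\sigma_t\simeq\dfrac{3I}{\pi^2J}$\\
$1<\alpha<2$ & $0$ & $\left[\dfrac{h_c-h}{(1+\alpha)|I|}\right]^{1/\alpha}$ &
$\sigma_t\asymp(I/J)^{1/(2-\alpha)}$\\
$\alpha=2$ & $\dfrac{\pi^2J}{24}$ &
$\dfrac1{\pi\lambda}\left[\dfrac{2(h_c-h)}J\right]^{1/2}$ &
$\ln\sigma_t\simeq-\dfrac{2\pi}{\sqrt{I/I_t-1}}$\\
$\alpha>2$ & Eqs.~(\ref{gt}), (\ref{res6}) &
$\dfrac1{\pi}\left[\dfrac{2(h_c-h)}J\right]^{1/2}$ &
$\sigma_t>0$ for each $I>I_t$\\
\hline
\end{tabular}
\end{center}

\end{document}
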